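\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\down}{\downarrow}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\nbr}{\mathsf{nbr}}
\newcommand{\poly}{\operatorname{poly}}

\title{A Short Proof of Constant-Factor Approximations for\\
Minimum-Norm Load Balancing and $k$-Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
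\maketitle

\begin{abstract}
\noindent
The cost of a schedule or a clustering is a vector, with one entry per machine or per
client. Chakrabarty and Swamy (STOC 2019) proved that every monotone, symmetric norm of
this vector can be minimized to within a constant factor: $38+\e$ for load balancing on
unrelated machines, and $408+\e$ for $k$-clustering.

\smallskip
We give a short, self-contained proof of this theorem, with the same oracle access to the
norm, the same running-time bound, and smaller constants.
\begin{itemize}[noitemsep]
\item For $k$-clustering, a new rounding argument gives a $(32+\e)$-approximation. The best
previous polynomial-time factor that we know of is $408+\e$.
\item For load balancing, the same reduction gives a $(4+\e)$-approximation. Here we reuse a
later rounding of Chakrabarty and Swamy (ESA 2019), but need no convex programming.
\item Both algorithms consult the norm only to choose from a polynomial-size list of
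solutions. The min-max ordered, multi-budgeted and simultaneous versions follow in a few lines.
\end{itemize}
The main idea is to bound, for every radius $r$, the \emph{number} of clients that pay at
least $r$. After filtering, these bounds become prefix sums along one ordering of the
centers, and a single pass rounds all of them together.
\end{abstract}

\section{Introduction}

A schedule puts a load on each machine, and a choice of $k$ facilities leaves each client at
some distance from its nearest facility. To compare two solutions, one must turn such a
vector of costs into a number. Taking the maximum or the sum leads to makespan
minimization~\cite{LST90,ST93}, $k$-center~\cite{HS85} and $k$-median~\cite{CGST02}.
In \emph{minimum-norm optimization}, introduced by Chakrabarty and Swamy~\cite{CS19}, the
number is $f(v)$, where $v$ is the cost vector and $f$ is an arbitrary monotone, symmetric norm.

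The main result of~\cite{CS19} (Theorems 8.1 and 9.1 of the arXiv version) assumes a
$\kappa$-approximate oracle for linear optimization over the unit ball of $f$. It gives a
$38\kappa(1+5\e)$-approximation for load balancing on unrelated machines and a
$\kappa(408+O(\e))$-approximation for $k$-clustering. The proof reduces to minimizing a
maximum of ordered norms, replaces each ordered norm by a proxy cost, splits the fractional
cost into layers between guessed thresholds, and preserves the layers by iterative rounding.

\emph{We prove both statements without proxy costs, layers or iterative rounding, and obtain
the factors $4\kappa(1+\e)$ and $32\kappa(1+\e)$} (Theorems~\ref{thm:lb} and~\ref{thm:cl}).
The only outside facts that we use are the supporting-hyperplane theorem, Hall's theorem, and
the polynomial-time solvability of linear programming and bipartite matching. The proof
compares with the simplest earlier ones as follows.

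\begin{itemize}[leftmargin=12pt,itemsep=2pt]
\item {\bf $k$-clustering.} This is the harder half of the theorem, and our main
contribution. We know of no earlier proof other than the original one, which the recent
paper~\cite{PS26} also lists as the only previous polynomial-time result. In our argument,
the iterative-rounding theorem of~\cite{CS19} gives way to a one-paragraph lemma on prefix
sums. The cost analysis consists of two counting bounds and a triangle inequality.

\item {\bf Load balancing.} Chakrabarty and Swamy~\cite{CS19b} later found a simple
$(4+\e)$-approximation that rounds a convex program, given a first-order oracle for $f$.
We use their job-cost constraints and their rounding, and claim no novelty for either.
What we remove is the solution of the convex program, with its approximate subgradients and
Lipschitz estimates: the reduction that we need anyway for clustering leaves only an explicit
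LP. Their running time has a better dependence on $\e$, and Ibrahimpur and
Swamy~\cite{IS21} obtain the better factor $2+\e$ by a longer argument.
\end{itemize}

\noindent
{\bf Implications for simultaneous optimization.}
Our algorithms first compute a list of solutions without looking at $f$. For every feasible
solution, some member of the list is within a constant factor of it in all monotone,
symmetric norms at once. In particular, the list is a \emph{portfolio} in the sense of Gupta,
Moondra and Singh~\cite{GMS23}, who showed that polynomial-size portfolios exist for these
norms. Scanning the list recovers the constant-factor results of~\cite{CS19} for
multi-budgeted optimization and for simultaneous optimization~\cite{GM06}.

\medskip\noindent
{\bf Other related work.}
Constant factors for ordered $k$-median were first obtained in~\cite{BSS18,CS18}. For general
norms, Pulyassary and Swamy~\cite{PS26} give a simple sampling algorithm that opens $O(k)$
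facilities; to get down to $k$, they invoke~\cite{CS19}. Dai, Li and Peng~\cite{DLP26} obtain
the factor $3+\e$ in fixed-parameter time.

Several of our ingredients are known. Enumerating sorted vectors that are constant on
geometrically growing blocks is due in this context to~\cite{CS19}. Our version is close to
that of~\cite{IS21}, and such blocks go back to Birg\'e~\cite{Birge87}. Estimating $f$ from a
ball oracle is also from~\cite{CS19}; see~\cite{KMS22} for a treatment by duality. Chen, Li,
Rabani and Zhang~\cite{CLRZ25} reduce general minimum-norm problems to cardinality budgets.
In clustering, we use the filtering of Lin and Vitter~\cite{LV92} and the two-colored
nearest-neighbor forest of Charikar, Guha, Tardos and Shmoys~\cite{CGST02}. Our cores and our
constraint~\eqref{cl3} adapt the ``near'' sets and the constraint (OCl-4) of~\cite{CS19}.
The basic move in Lemma~\ref{lem:prefix} is that of pipage rounding~\cite{AS04}.

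\section{Technical overview and organization}

{\bf Targets (Section~\ref{sec:red}).}
We guess a \emph{target} $t$, which bounds the sorted optimal cost vector coordinatewise and
is only slightly larger than it in every norm. Polynomially many guesses suffice. Since the
guarantee holds for every norm, it also holds for the dual norm of $f$. The same guesses can
therefore serve as the queries to the oracle. It remains to find, for a given $t$, a solution
whose cost is $O(f(t))$ for every $f$. For load balancing this is quick (Section~\ref{sec:lb}).

\medskip\noindent
{\bf Counting far clients (Section~\ref{sec:cllp}).}
Let $N_t(r)$ be the number of coordinates of $t$ that are at least $r$. A clustering meets the
target exactly when, for each $r$, at most $N_t(r)$ clients pay $r$ or more. Our LP relaxes
this condition directly. Losing a constant factor in the radii and another in the counts
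loses only a constant factor in every norm.

\medskip\noindent
{\bf Rounding all radii in one pass (Section~\ref{sec:clround}).}
Filtering gives a good set of centers, but there may be more than $k$ of them. Closing a
center sends the clients near it to the neighboring center. Sort the centers by decreasing
distance to their neighbors. Then the centers whose closure counts against the budget $N_t(r)$
form a \emph{prefix}. One pass rounds every prefix with an error of one center, and the LP
ensures that a single center uses at most $N_t(r)$ of this budget.

\section{Preliminaries}\label{sec:prelim}

We write $n$ for the dimension of the cost vector, so $n=m$ in load balancing, and assume
$n\ge2$. For $v\in\R_+^n$, let $v^\down$ be its non-increasing rearrangement, let
$\Top_\ell(v)$ be the largest sum of at most $\ell$ of its coordinates, and let
\[
N_v(r):=|\{i: v_i\ge r\}| \qquad (r>0).
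\]
The notation $N_u\le\beta N_v$ means that this inequality holds at every $r>0$. We put
$a^+:=\max\{a,0\}$ and $y(S):=\sum_{i\in S}y_i$. Throughout, $0<\e\le 1$. By scaling, the input
data are integers. Hence all cost vectors have entries in $\{0,1,\ldots,U\}$ for a known
$U\ge1$ of polynomial bit length.

\medskip\noindent
{\bf Norms and the oracle.}
A norm $f$ is \emph{symmetric} if it is invariant under permutations of the coordinates, and
\emph{monotone} if $f(u)\le f(v)$ whenever $0\le u\le v$. From now on, ``norm'' means
monotone, symmetric norm. Only the values on $\R_+^n$ matter, so we may replace $f(x)$ by
$f(|x|)$, which is again a norm by monotonicity. The dual
$f^*(w):=\max\{w^Tx: f(x)\le1\}$ is then also monotone and symmetric, and for $w\ge0$ the
maximum is attained at some $x\ge0$.

Given $w\ge 0$, a \emph{$\kappa$-approximate ball-optimization oracle} returns $\hat x\ge0$ with
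$f(\hat x)\le1$ and $w^T\hat x\ge f^*(w)/\kappa$. We use only the number
$A(w):=w^T\hat x$, which satisfies $f^*(w)/\kappa\le A(w)\le f^*(w)$.

By the definition of $f^*$, for all $w$ and all $v\in\R_+^n$ we have
\begin{equation}\label{eq:dual}
w^Tv^\down\le f^*(w)f(v).
\end{equation}
For each $v$, a supporting hyperplane of the unit ball gives some $w\neq0$ attaining equality.
Replacing $w$ by $|w|^\down$ preserves the right side and cannot decrease the left. So, after
scaling, equality holds for a non-increasing $w\ge0$ with $w_1=1$. We call such a $w$
\emph{tight} for $v$.

\medskip\noindent
{\bf Majorization.}
Part (i) of the next lemma is classical~\cite{HLP34,Bhatia97}.

\begin{lemma}\label{lem:dom}
Let $u,v\in\R_+^n$ and $\beta\ge1$. Then $f(u)\le\beta f(v)$ for every norm $f$, provided that
either (i)~$\Top_\ell(u)\le\beta\,\Top_\ell(v)$ for all $\ell\in[n]$, or (ii)~$N_u\le\beta N_v$.
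\end{lemma}

\begin{proof}
Let $w$ be tight for $u$, and set $w_{n+1}=0$. Under (i),
\[
f^*(w)f(u)=w^Tu^\down=\sum_{\ell=1}^n(w_\ell-w_{\ell+1})\Top_\ell(u)
\le\beta\,w^Tv^\down\le\beta f^*(w)f(v).
\]
Condition (ii) implies (i), because $\Top_\ell(u)=\int_0^\infty\min\{\ell,N_u(r)\}\,dr$.
\end{proof}

\section{Reducing minimum-norm optimization to meeting a target}\label{sec:red}

\begin{definition}
A \emph{target} is a non-increasing rational vector $t\in\R_+^n$. A solution with cost vector
$o$ \emph{meets} $t$ if $o^\down\le t$. A \emph{$\rho$-relaxed procedure} is a deterministic
polynomial-time algorithm that, given $t$, either correctly reports that no solution meets $t$,
or returns a solution whose cost vector $v$ satisfies $f(v)\le\rho f(t)$ for every norm $f$.
\end{definition}

\begin{theorem}\label{thm:red}
Given a $\rho$-relaxed procedure, we can do the following in time
$\poly\bigl(\text{input size},(n/\e)^{O(1/\e)}\bigr)$.
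\begin{enumerate}[(i),nosep]
\item Compute a list of solutions such that, for every feasible cost vector $o$, some listed
cost vector $v$ satisfies $f(v)\le\rho(1+\e)f(o)$ for every norm $f$.
\item Given a $\kappa$-approximate ball-optimization oracle for a norm $f$, find a
$\rho\kappa(1+\e)$-approximate solution for $f$.
\end{enumerate}
\end{theorem}

Let $\delta:=1/\lceil12/\e\rceil$ and $\gamma:=1+\delta$, so that $\gamma^6\le e^{\e/2}\le1+\e$.
Partition $[n]$ into the \emph{blocks} $[n]\cap[\gamma^s,\gamma^{s+1})$, $s=0,1,\ldots$.
Let $\T$ consist of the zero vector and all targets $t$ that are constant on each block, have
integer powers of $\gamma$ as entries, and satisfy $1\le t_1\le\gamma U$ and
$t_n\ge\delta t_1/(\gamma n)$.

There are $O(\delta^{-1}\log 2U)$ choices for $t_1$. Given $t_1$, the number of blocks and the
number of available values are both at most some $M=O(\delta^{-1}\log(n/\delta))$. This leaves
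at most $\binom{2M}{M}\le4^M=(n/\e)^{O(1/\e)}$ non-increasing sequences. So $\T$ can be
enumerated within the stated time.

\begin{lemma}\label{lem:net}
Let $u\in\R_+^n$ be non-increasing, with $u_1=0$ or $1\le u_1\le U$. There is $t\in\T$ such that
$u\le t$ and $f(t)\le\gamma^3f(u)$ for every norm $f$.
\end{lemma}

\begin{proof}
If $u=0$, take $t=0$. Otherwise let $b(\ell)$ be the first index in the block of $\ell$, so
that $b(\ell)\le\ell<\gamma b(\ell)$, and put $u'_\ell:=u_{b(\ell)}\ge u_\ell$.
If $u'_\ell\ge r$, then $b(\ell)\le N_u(r)$, and so $\ell<\gamma N_u(r)$. Thus
$N_{u'}\le\gamma N_u$, and Lemma~\ref{lem:dom} gives $f(u')\le\gamma f(u)$.

Obtain $t_\ell$ by rounding $\max\{u'_\ell,\delta u_1/n\}$ up to a power of $\gamma$. Then
$t\in\T$ and $u\le t\le\gamma\bigl(u'+\frac{\delta u_1}{n}\mathbf 1\bigr)$. Since
$f(u_1\mathbf 1)\le nf(u_1,0,\ldots,0)\le nf(u)$, we get
$f(t)\le\gamma(\gamma+\delta)f(u)\le\gamma^3f(u)$.
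\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:red}}]
Run the procedure on every $t\in\T$ and list the solutions returned. Given $o$, apply
Lemma~\ref{lem:net} to $o^\down$. The resulting target $t$ is met, so the procedure returns
some $v$ with $f(v)\le\rho f(t)\le\rho\gamma^3f(o)$ for every $f$. This proves (i).

For (ii), query the oracle at every nonzero $t\in\T$, and define
$g(x):=\max_{t\in\T\setminus\{0\}}t^Tx^\down/A(t)$ for $x\in\R_+^n$.
By~\eqref{eq:dual}, $g(x)\le\kappa f(x)$. Conversely, let $w$ be tight for $x$.
Lemma~\ref{lem:net}, applied to $w$ and the norm $f^*$, gives $t\in\T$ with $t\ge w$ and
$A(t)\le f^*(t)\le\gamma^3f^*(w)$. Hence
$g(x)\ge w^Tx^\down/(\gamma^3f^*(w))=f(x)/\gamma^3$.
Return the listed solution whose cost vector $\hat v$ minimizes $g$. With $o$ optimal and $v$
as above,
\[
f(\hat v)\le\gamma^3g(\hat v)\le\gamma^3g(v)\le\gamma^3\kappa f(v)\le\gamma^6\kappa\rho f(o).
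\qedhere
\]
\end{proof}

\section{Load balancing}\label{sec:lb}

The input consists of $m$ machines, a set $J$ of jobs, and processing times $p_{ij}\ge0$.
The cost vector of an assignment $\sigma:J\to[m]$ has as its $i$th entry the load
$\sum_{j:\sigma(j)=i}p_{ij}$.

\begin{theorem}\label{thm:lb}
Given a $\kappa$-approximate ball-optimization oracle for a monotone, symmetric norm on $\R^m$,
minimum-norm load balancing has a deterministic $4\kappa(1+\e)$-approximation algorithm
with running time $\poly\bigl(\text{input size},(m/\e)^{O(1/\e)}\bigr)$.
\end{theorem}

By Theorem~\ref{thm:red}, it suffices to give a $4$-relaxed procedure. We follow~\cite{CS19b},
which in turn uses the rounding of Shmoys and Tardos~\cite{ST93}, and include the whole argument.

\subsection{Linear programming relaxation}

Given a target $t$, we seek $x\ge0$ with $\sum_ix_{ij}=1$ for every job $j$, such that the
vectors defined by $L_i:=\sum_jp_{ij}x_{ij}$ and $P_j:=\sum_ip_{ij}x_{ij}$ satisfy
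\begin{equation}\label{lb}\tag{LB}
\Top_\ell(L)\le\Top_\ell(t),\qquad \Top_\ell(P)\le\Top_\ell(t)\qquad\text{for all }\ell\in[m].
\end{equation}
This is an LP of polynomial size, since
$\Top_\ell(v)=\min_{\theta\ge0}\bigl(\ell\theta+\sum_i(v_i-\theta)^+\bigr)$.
An assignment that meets $t$ satisfies~\eqref{lb}, because any $\ell$ jobs occupy at most $\ell$
machines. So if the LP is infeasible, we report that $t$ cannot be met.

\subsection{Rounding: proof of Theorem~\ref{thm:lb}}

{\bf Algorithm.} Let $x$ be a feasible solution.
\begin{enumerate}[label=L\arabic*.,topsep=0.5ex,itemsep=0ex]
\item {\bf Filtering.} Set $x'_{ij}:=2x_{ij}$ if $p_{ij}\le2P_j$, and $x'_{ij}:=0$ otherwise.
\item {\bf Matching.} On each machine $i$, pour the masses $x'_{ij}$, in non-increasing order of
$p_{ij}$, into consecutive slots of capacity $1$, filling each slot before starting the next.
Match every job to a distinct slot in which it has positive mass, and assign it to the machine
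of that slot.
\end{enumerate}

\paragraph{Analysis.}
By Markov's inequality, every job has total mass at least $1$ under $x'$. Every slot holds mass
at most $1$, so the matching exists by Hall's theorem. A job matched to a slot other than the
first on its machine is no longer than the mass-weighted average length in the preceding slot,
which is full. These jobs therefore contribute at most $\sum_jp_{ij}x'_{ij}\le2L_i$ to machine $i$.

Put $Z_i:=P_j$ if job $j$ is matched to the first slot of $i$, and $Z_i:=0$ if there is no such
job. The load vector $v$ satisfies $v\le2L+2Z$. The jobs defining $Z$ are distinct, so
$\Top_\ell(Z)\le\Top_\ell(P)$ for all $\ell$. By~\eqref{lb} and Lemma~\ref{lem:dom},
$f(v)\le2f(L)+2f(Z)\le4f(t)$ for every norm $f$. \qed

\section{$k$-Clustering}\label{sec:cl}

The input consists of a metric $c$ on a set $\D=[n]$ of clients and an integer $k\ge1$.
A solution opens a nonempty set $F\subseteq\D$ of at most $k$ facilities. Its cost vector has
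entries $c(j,F):=\min_{i\in F}c_{ij}$, for $j\in\D$.

\begin{theorem}\label{thm:cl}
Given a $\kappa$-approximate ball-optimization oracle for a monotone, symmetric norm on $\R^n$,
minimum-norm $k$-clustering has a deterministic $32\kappa(1+\e)$-approximation algorithm
with running time $\poly\bigl(\text{input size},(n/\e)^{O(1/\e)}\bigr)$.
\end{theorem}

\subsection{Linear programming relaxation}\label{sec:cllp}

Fix a target $t$. Let $B(j,r):=\{i\in\D:c_{ij}<r\}$ denote the \emph{open} ball. The variable
$y_i$ is the extent to which $i$ is opened, and
\[
z_j(r):=\bigl(1-y(B(j,r))\bigr)^+
\]
is the extent to which client $j$ pays at least $r$. We impose the following constraints.
\begin{alignat}{2}
y\ge0,\qquad y(\D)&\le k, \label{cl1}\tag{Cl-1}\\
\sum_{j\in\D}z_j(r)&\le N_t(r) \qquad&&\text{for all }r>0, \label{cl2}\tag{Cl-2}\\
z_j(2r)&=0 &&\text{for all $j\in\D$ and $r>0$ with }|B(j,r)|>N_t(r). \label{cl3}\tag{Cl-3}
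\end{alignat}
For a single radius, \eqref{cl1} and~\eqref{cl2} form the usual relaxation of $k$-center with
outliers (see, e.g.,~\cite{CGK16}). The constraints change only when $r$ passes one of the values
$c_{ij}$, $c_{ij}/2$ or $t_\ell$, so $O(n^2)$ radii suffice. Replacing each $z_j(r)$ by a
nonnegative variable that is at least $1-y(B(j,r))$ gives an LP of polynomial size with the same
feasible vectors $y$.

\begin{lemma}\label{lem:valid}
If a solution $F$ meets $t$, then its indicator vector satisfies \eqref{cl1}--\eqref{cl3}.
\end{lemma}

\begin{proof}
Let $o$ be the cost vector of $F$. Here $z_j(r)$ is $1$ if $o_j\ge r$ and $0$ otherwise, so
$\sum_jz_j(r)=N_o(r)\le N_t(r)$. If $z_j(2r)\ne0$, then $o_j\ge2r$. Every client in $B(j,r)$ then
pays at least $r$, and so $|B(j,r)|\le N_t(r)$.
\end{proof}

\begin{theorem}\label{thm:round}
Given $y$ satisfying \eqref{cl1}--\eqref{cl3}, we can find in deterministic polynomial time a
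solution whose cost vector $v$ satisfies $f(v)\le32f(t)$ for every norm $f$.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:cl}}]
Lemma~\ref{lem:valid} and Theorem~\ref{thm:round} give a $32$-relaxed procedure.
Apply Theorem~\ref{thm:red}.
\end{proof}

\subsection{Rounding: proof of Theorem~\ref{thm:round}}\label{sec:clround}

The following lemma will decide which centers to close.

\begin{lemma}[Prefix rounding]\label{lem:prefix}
Given $x\in[0,1]^s$ and weights $d\in\R_+^s$, we can find in polynomial time a set
$X\subseteq[s]$ with $|X|\ge\sum_jx_j$ such that
\[
\sum_{j\in X,\ j\le p}d_j\ \le\ \sum_{j\le p}d_jx_j+\max_{j\le p}d_j\qquad\text{for all }p\in[s].
\]
\end{lemma}

\begin{proof}
For $p=1,\ldots,s$ in turn, if two of the first $p$ coordinates are fractional, move mass from
the one of larger weight to the other (breaking a tie arbitrarily) until one of them reaches $0$
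or $1$. By induction, at most one of the first $p$ coordinates is fractional after step $p$.
At the end, round up the remaining fractional coordinate, if any, and let $X$ be the support.
The total mass never decreases, so $|X|$ is large enough.

Steps $1,\ldots,p$ do not increase $\sum_{j\le p}d_jx_j$. An integral coordinate never changes,
so after step $p$ at most one of the first $p$ coordinates can still change. This adds at most
$\max_{j\le p}d_j$ to the sum.
\end{proof}

\noindent
{\bf Algorithm.}
\begin{enumerate}[label=C\arabic*.,ref=C\arabic*,topsep=0.5ex,itemsep=0.5ex]
\item\label{c1} {\bf Filtering.}
Let $R_j$ be the least $r\ge0$ with $y(\{i:c_{ij}\le r\})\ge\frac12$. It exists because
\eqref{cl2} with $r>t_1$ gives $y(\D)\ge1$. Starting from $C=\emptyset$, scan the clients in
non-decreasing order of $R_j$, and add $j$ to $C$ unless some member of $C$ is at distance at
most $2R_j$ from it. Call the members of $C$ \emph{centers}. If $|C|\le k$, return $F:=C$.

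\item\label{c2} {\bf Choosing candidates for closing.}
For $j\in C$, let $\nbr(j)$ be the nearest other center, with ties broken toward the smallest
index. Define
\[
a_j:=\tfrac14\,c_{j\,\nbr(j)},\qquad K_j:=B(j,a_j),\qquad q_j:=z_j(2a_j).
\]
We call $K_j$ the \emph{core} of $j$. Properly $2$-color the simple graph on $C$ with edges
$\{j,\nbr(j)\}$. Take a color class with at least half of the total $q$-value, and let $S$ be the
set of its members with $q_j>0$.

\item\label{c3} {\bf Closing.}
Order $S$ by non-increasing $a_j$. Apply Lemma~\ref{lem:prefix} with $x_j=2q_j$ and $d_j=|K_j|$
to obtain $X\subseteq S$. Return $F:=C\setminus X$.
\end{enumerate}

\paragraph{Analysis.}
We first check feasibility, and then bound the number of clients that pay a given amount.

\begin{lemma}\label{lem:feas}
Suppose that $|C|>k$. Then steps \ref{c2} and~\ref{c3} are well defined, the cores are pairwise
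disjoint, $|F|\le k$, and $\nbr(j)\in F$ for every $j\in X$.
\end{lemma}

\begin{proof}
The graph in~\ref{c2} is a forest, and hence $2$-colorable. Indeed, each center contributes one
edge, so a cycle could be written $j_1,\ldots,j_s$ with $s\ge3$ and $j_{h+1}=\nbr(j_h)$, indices
taken modulo $s$. Edge lengths do not increase along this cycle, so they are all equal.
The tie-breaking at $j_{h+1}$ then gives $j_{h+2}<j_h$ for every $h$, which is impossible.

By the order of the scan, distinct centers $j,j'$ satisfy $c_{jj'}>2\max\{R_j,R_{j'}\}$.
So $2a_j>R_j$, which gives $q_j\le\frac12$, as step~\ref{c3} requires. Also
$2a_j+2a_{j'}\le c_{jj'}$, so the balls $B(j,2a_j)$, and with them the cores, are pairwise
disjoint. Therefore
\[
|X|\ \ge\ 2q(S)\ \ge\ q(C)\ \ge\ \sum_{j\in C}\bigl(1-y(B(j,2a_j))\bigr)\ \ge\ |C|-k.
\]
Finally, $X$ lies in one color class, so it never contains both $j$ and $\nbr(j)$.
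\end{proof}

Set $X:=\emptyset$ if the algorithm stops in step~\ref{c1}. Define $u\in\R_+^n$ by $u_i:=a_j$ if
$i\in K_j$ for some $j\in X$, and $u_i:=0$ otherwise.

\begin{lemma}\label{lem:count}
We have $N_R\le2N_t$ and $N_u\le3N_t$.
\end{lemma}

\begin{proof}
Fix $r>0$. If $R_j\ge r$, then $y(B(j,r))<\frac12$, and so $z_j(r)>\frac12$. The first bound now
follows from~\eqref{cl2}.

For the second, we may assume that $N_u(r)>0$. Then $S_r:=\{j\in S:a_j\ge r\}$ is a nonempty
prefix of the order in step~\ref{c3}. Consider $j\in S_r$. Since $z_j(2a_j)=q_j>0$,
constraint~\eqref{cl3} gives $|K_j|\le N_t(a_j)\le N_t(r)$. Moreover, every $i\in K_j$ has
$B(i,r)\subseteq B(j,2a_j)$, and hence $z_i(r)\ge q_j$. Using Lemma~\ref{lem:prefix}, the
disjointness of the cores, and~\eqref{cl2}, we obtain
\[
N_u(r)=\sum_{j\in X\cap S_r}|K_j|\ \le\ 2\sum_{j\in S_r}|K_j|\,q_j+\max_{j\in S_r}|K_j|
\ \le\ 2\sum_{i\in\D}z_i(r)+N_t(r)\ \le\ 3N_t(r).\qedhere
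\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:round}}]
Consider a client $i$. By step~\ref{c1}, some center $j$ has $c_{ij}\le2R_i$. If $j\notin X$, then
$c(i,F)\le2R_i$. If $j\in X$, then $\nbr(j)$ is open. In this case either $i\in K_j$ and $a_j=u_i$,
or $i\notin K_j$ and $a_j\le c_{ij}$. Either way,
\[
c(i,F)\le c_{ij}+4a_j\le5c_{ij}+4u_i\le10R_i+4u_i.
\]
So $v\le10R+4u$. Lemmas~\ref{lem:count} and~\ref{lem:dom} now give, for every norm $f$,
\[
f(v)\le10f(R)+4f(u)\le20f(t)+12f(t)=32f(t).\qedhere
\]
\end{proof}

\begin{remark}
The same proof gives the factor $46$ when facilities must be chosen from a separate set.
Index $y$ by the facilities, and let $|B(j,r)|$ and $K_j$ refer to clients only. At the end,
replace each $j\in F$ by a facility within distance $R_j$ of it. In the last proof, $j$ can be
chosen with $R_j\le R_i$, so client $i$ pays at most $3R_i$ if $j\notin X$. If $j\in X$, then
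$R_{\nbr(j)}<2a_j$, so $i$ pays at most $c_{ij}+6a_j\le14R_i+6u_i$. The factor is thus
$14\cdot2+6\cdot3=46$.
\end{remark}

\section{Multi-budgeted and simultaneous optimization}

Let $\lambda:=4(1+\e)$ for load balancing and $\lambda:=32(1+\e)$ for $k$-clustering.
An \emph{ordered norm} has the form $v\mapsto w^Tv^\down$ on $\R_+^n$, for a nonzero,
non-increasing $w\ge0$. Let $\alpha^*$ be the least $\alpha\ge1$ such that some solution of the
given instance is $\alpha$-approximate for all norms at once.

\begin{corollary}
For both problems, we can do the following in time
$\poly\bigl(\text{input size},(n/\e)^{O(1/\e)}\bigr)$.
\begin{enumerate}[(i),nosep]
\item Given ordered norms $f_1,\ldots,f_s$, minimize $\max_hf_h$ to within a factor $\lambda$.
\item Given also a budget for each $f_h$, either correctly report that no solution respects all
the budgets, or find one that exceeds each budget by a factor of at most $\lambda$.
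\item Find a solution that is $\lambda^2\alpha^*$-approximate for all norms at once.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) and (ii), evaluate $f_1,\ldots,f_s$ on the list of Theorem~\ref{thm:red}(i).
For (iii), we may assume that no listed cost vector is zero. Let $\mathit{opt}_\ell$ and $b_\ell$
be the minimum of $\Top_\ell$ over all solutions and over the list, respectively, so that
$\mathit{opt}_\ell\le b_\ell\le\lambda\,\mathit{opt}_\ell$. Choose the listed $v$ that minimizes
$\max_\ell\Top_\ell(v)/b_\ell$. Applying Theorem~\ref{thm:red}(i) to a solution attaining
$\alpha^*$ shows that this minimum is at most $\lambda\alpha^*$. Hence
$\Top_\ell(v)\le\lambda^2\alpha^*\,\Top_\ell(o)$ for every $\ell$ and every feasible cost vector
$o$, and Lemma~\ref{lem:dom} completes the proof.
\end{proof}

\end{document}
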